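# Optimal universal quantum computation with two classical operations and one control qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical reversible gates become universal for quantum computation when a quantum system coherently selects which of them is applied. Horvat, Gao and Dakić obtained $n$ qubits in this way from $2n$ bits ($4n$ if only SWAP gates are allowed), a control of dimension $2n+1$, and probabilistic gates. We ask how far these resources can be reduced. We show that one control qubit, choosing between two fixed classical operations on $n+1$ bits, implements every standard gate exactly and deterministically with $O(\log n)$ interactions. The control and the target are as small as possible, and the cost has optimal order for a control of bounded size. For SWAP gates we determine the exact minimum number of bits for all large $n$. It is $n+\log_2 n+O(1)$, and we attain it with one control qubit and polynomial overhead.

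## Introduction

A classical computer needs little quantum assistance to become a quantum computer. Shi and Aharonov showed that it is enough to add the Hadamard gate to the Toffoli gate [1]. Horvat, Gao and Dakić [2] showed that the non-classical gates need not touch the data, since they can be confined to a control system that selects which classical operation acts on a target. Their control grows with the computation, their encoding doubles or quadruples the memory, and each gate is repeated until it succeeds.

Small controls are known in other settings. Ancilla-driven schemes work with a single ancilla qubit [3,4], but they use non-classical interactions, and the experimenter chooses which qubit the ancilla meets. One qubit with a fixed generic coupling can control a whole system [5], with no guarantee of efficiency. Certain spin chains can compute efficiently when two end spins are controlled [6], at the price of transport along the chain. This suggests a question: *what are the smallest control and the smallest target for which a fixed selection among classical operations gives efficient universal quantum computation?*

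We answer it for both machines studied in [2]. Logarithms are in base 2, and

$$D_N=\max_k\left[\binom Nk-\binom N{k-1}\right].$$

**Result 1 (parity computer).** For every $n\ge 8$ there are two circuits of NOT and CNOT gates on $n+1$ bits such that one control qubit, selecting between them, implements $H$, $T$ and CNOT on $n$ logical qubits. Each gate is exact, involves no measurement, and costs $O(\log n)$ interactions.

**Result 2 (SWAP computer).** For all sufficiently large $N$ there are two circuits of SWAP gates on $N$ bits with which one control qubit implements these gates on $n=\lfloor\log D_N\rfloor$ logical qubits, so that $N=n+\log n+O(1)$. Each gate involves no measurement and costs $\mathrm{poly}(N)/\epsilon$ interactions for error $\epsilon$.

**Result 3 (optimality).** Every scheme for $n$ logical qubits needs a control of dimension $d\ge2$ and $N\ge n+1$ target bits. With SWAP gates it needs $D_N\ge2^n$. Some exact logical gate costs more than $\log n/\log d-1$ interactions. These bounds hold even with postselection.

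| | Control dimension | Target bits | Logical gates |
|---|---|---|---|
| Parity, Ref. [2] | $2n+1$ | $2n$ | probabilistic |
| Parity, this work | $2$ | $n+1$ | deterministic, exact |
| SWAP, Ref. [2] | $2n+1$ | $4n$ | probabilistic |
| SWAP, this work | $2$ | $n+\log n+O(1)$ | deterministic, error $\epsilon$ |

Result 2 takes most of the work. Its closest relatives are the deterministic controlled-SWAP scheme of Lau and Plenio, whose coherent version uses four modes per qubit [7], and computation with the exchange interaction [8–10]. Kempe, Bacon, Lidar and Whaley proved that exchange pulses generate every special unitary on each total-spin sector, independently of the other sectors [8]. Controllability of a space of dimension $D_N$ is therefore known, but it does not by itself give short pulse sequences.

The efficient schemes we know of, including the recent one in [10], divide the spins into small blocks and need linearly many extra spins. Even blocks of logarithmic size would need $\Omega(n/\log n)$ of them. We give polynomial-size circuits on the whole sector. The construction borrows several classical tools [11–16], each credited where it is used.

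## Description of the model

*Classical operations and control system –* We use the model of [2]. The target consists of $N$ wires, each carrying a qubit. The available operations $\mathcal G=\{G_0,\dots,G_{d-1}\}$ permute the classical strings. The control has dimension $d$, and the only interaction is

$$W=\sum_i |i\rangle\langle i|\otimes G_i .$$

A protocol interleaves $W$ with unitaries and projective measurements on the control. As in the two-qubit gate of [2], the control may stay coherent over several interactions. The target starts in a classical string. It is measured only in the classical basis, and only during initialization and readout. The *cost* is the number of interactions.

We say that $\mathcal G$ is *lifted to $n$ qubits* if the target has a $2^n$-dimensional subspace $\mathcal L$ on which protocols implement the gates $H$, $T$ and CNOT, exactly or to arbitrary precision. We write $\Lambda(G)=|0\rangle\langle0|\otimes 1+|1\rangle\langle1|\otimes G$.

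*Preliminary steps –* Two operations can carry four, if the orders of the four are coprime. Suppose that

$$G_0=ta=at,\qquad G_1=cb=bc,\qquad t^2=c^3=a^5=b^7=1,$$

and let $W'$ be $W$ conjugated by $X$ on the control. Reducing the exponents modulo 2, 3, 5 and 7 gives

$$W^{70}=\Lambda(c),\quad W^{120}=\Lambda(b),\quad W'^{\,105}=\Lambda(t),\quad W'^{\,126}=\Lambda(a). \tag{1}$$

Hence for any word $g$ in $t,c,a,b$ and their inverses, $\Lambda(g)$ has cost proportional to the length of the word.

*Fixing the set $\mathcal G$ –* Number the wires $0,1,\dots,m$, with $m\ge8$. We take $a$ and $b$ to be permutations of the wires $1,\dots,m$. Divide these wires into $k=\lfloor(m-1)/7\rfloor$ blocks $B_1,\dots,B_k$ of seven, with between one and seven wires left over. The permutation $b$ cycles each block and fixes the leftover wires.

The permutation $a$ consists of disjoint 5-cycles. For each $i=2,\dots,k$, one cycle passes through three wires of $B_i$ and two of $B_{\lfloor i/2\rfloor}$. No block supplies more than $3+2+2$ wires. At least seven block wires remain unused: three in $B_1$ and four in $B_k$, or all of $B_1$ if $k=1$.

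Put the leftover wires into one group if there are at most four, and otherwise into two groups of at most four. Complete each group to a 5-cycle of $a$ with unused block wires. This takes at most five of them.

Thus $a$ fixes some wire $p\ne0$, and $b$ fixes some wire $q\ne0$. The cycles connect the blocks in a balanced binary tree. Any nonzero wire can therefore be sent to any other by a word of length $O(\log m)$ in $a$ and $b$.

Let $t=\mathrm{SWAP}_{0p}$. Let $c$ act on the wires $(0,q)$ as the cycle $00\to01\to11\to00$. The assumptions of Eq. (1) then hold. Conjugation by short words in $a,b$ moves both $t$ and $c$ to any pair of wires $(0,j)$. There they generate all 24 permutations of the four strings, each of which is a circuit of NOT and CNOT gates. We conclude that

$$\Lambda(g)\ \text{ has cost }O(\log m)\ \text{ for every classical gate }g\text{ on wires }(0,j). \tag{2}$$

## Universal quantum computation

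We now prove Result 1. Take $m=n$ and encode

$$|x_1\dots x_n\rangle_L=|-\rangle_0\otimes|x_1\dots x_n\rangle .$$

The encoding of [2] attaches a state $|-\rangle$ to each logical qubit. Here one copy serves them all.

*Initialization –* We use the procedure of [2], on wire 0 only. Start from $|0\dots0\rangle$, prepare the control in $|+\rangle$, apply $\Lambda(X_0)$, and measure the control in the basis $|\pm\rangle$. With probability $1/2$, wire 0 is left in $|-\rangle$. Otherwise we measure that wire classically and try again.

*Single-qubit gates –* By Eq. (2) we have $\Lambda(X_j)$, which is a CNOT from the control to logical qubit $j$. We also have $\Lambda(\mathrm{CNOT}_{j\to0})$. Since $X|-\rangle=-|-\rangle$, this is a CZ between the control and qubit $j$. Hadamard gates on the control turn it into a CNOT from qubit $j$ to the control. A gate $u$ on qubit $j$ is implemented in three steps.

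**(a)** Exchange the control with qubit $j$, using three alternating CNOTs.

**(b)** Apply $u$ to the control.

**(c)** Repeat step (a).

*CNOT gate –* Exchange the control with qubit $i$, apply $\Lambda(X_j)$, and exchange back. Both procedures restore the state of the control. The standard gates require only $H$ and $T$ on the control, because $X=HT^4H$.

*Measurements of the logical qubits –* We measure the wires $1,\dots,n$ in the classical basis.

*Computational cost –* Each gate invokes Eq. (2) a bounded number of times, which proves Result 1. A circuit of $K$ gates, with initialization failure probability $\delta$, costs

$$O\big((K+\log(1/\delta))\log n\big).$$

The corresponding cost in [2] is $O\big((K+n)\log((K+n)/\delta)\big)$.

*Optimality –* We now prove Result 3. Fix the measurement outcomes of a protocol of cost $m$, including a final measurement of the control. The resulting operator on the target is a linear combination of products of at most $m$ elements of $\mathcal G$. In particular, it lies in the algebra $\mathcal A$ generated by $\mathcal G$.

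The restrictions of $\mathcal A$ to $\mathcal L$ form a finite-dimensional vector space, so rescaling and taking limits add nothing. The standard gates generate the full matrix algebra. Hence every operator on $\mathcal L$ is the restriction of an element of $\mathcal A$.

Decompose the target into orthogonal irreducible subspaces of the group generated by $\mathcal G$, and let $P$ project onto one of them. As $P$ commutes with $\mathcal A$, the subspace $\mathcal L\cap\ker P$ is invariant under all operators on $\mathcal L$. So $P$ is either zero or injective on $\mathcal L$. Some $P$ is nonzero there, and therefore

$$2^n\le\text{the largest dimension of an irreducible subspace of the target}. \tag{3}$$

If $d=1$, the group is abelian and the right side equals 1. For any $d$, the vector $|+\rangle^{\otimes N}$ is invariant, so the right side is below $2^N$ and $N\ge n+1$. For permutations of wires it is at most $D_N$, by Schur–Weyl duality.

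For the cost, consider the $\binom nK$ circuits that apply $H$ to $K$ distinct qubits. They are linearly independent, while there are fewer than $d^{m+1}$ products of length at most $m$. An exact implementation of one of them thus has cost

$$m>\frac{K\log(n/K)}{\log d}-1 .$$

Taking $K=1$ completes Result 3. For bounded $d$ and $K\le\sqrt n$ the bound is $\Omega(K\log n)$, even if the circuit is compiled as a whole.

The randomness of the initialization is also unavoidable. The projector argument shows that $\mathcal L$ is orthogonal to $|+\rangle^{\otimes N}$. For the joint state $\Psi$, the vector $(1\otimes\langle+|^{\otimes N})\Psi$ is initially nonzero. It stays nonzero under $W$, under control gates, and in at least one branch of every projective measurement. No protocol of bounded length reaches $\mathcal L$ with certainty.

## SWAP computing

Now set $c=1$, so that $G_0$ and $G_1$ only permute wires. We still have $\Lambda(\mathrm{SWAP}_{0j})$, and hence every controlled SWAP, at cost $O(\log N)$. As observed in [7],

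$$\Lambda(\mathrm{SWAP})\,(e^{i\theta X}\otimes1)\,\Lambda(\mathrm{SWAP})=e^{i\theta X\otimes \mathrm{SWAP}}. \tag{4}$$

With the control in $|+\rangle$, this is an exchange pulse. The block encodings of [8] then give exact gates of cost $O(\log n)$ on $(1+\eta)n$ wires, for any fixed $\eta>0$ and large $n$. To meet the bound (3) we must do without blocks and without spare wires. From here on the wires are numbered $1,\dots,N$, and $N$ is large.

*Encoding the logical qubits –* The *height* of a binary word is its number of zeros minus its number of ones. Write $h_k$ for the height of its first $k$ letters. A *ballot word* has $h_k\ge0$ for all $k$. Let $\Omega(k,h)$ be the set of ballot words of length $k$ and height $h$, and let $\omega(k,h)$ be its size. For $0\le h\le N$ with $h\equiv N \pmod 2$,

$$\omega(N,h)=\frac{h+1}{N+1}\binom{N+1}{(N-h)/2},\qquad \frac{\omega(N,h+2)}{\omega(N,h)}=\frac{(h+3)(N-h)}{(h+1)(N+h+4)} .$$

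The ratio exceeds 1 exactly when $(h+2)^2\le N$. So the maximum, which equals $D_N$, is attained at the largest $h_*\le\sqrt N$ with the parity of $N$. Stirling's formula gives $D_N=\Theta(2^N/N)$.

Put $\Omega=\Omega(N,h_*)$. Each $y\in\Omega$ labels a Young–Yamanouchi state $|y\rangle_Y$, in which the first $k$ wires have total spin $h_k/2$ for every $k$, and the total $z$-spin is $h_*/2$. These states are orthonormal, and their span is invariant under SWAP gates. Below, words label these states and are not classical strings on the wires.

Order the words by their last letter, then by the letter before it, and so on. The position of $y$, counted from zero, is its *rank*

$$r(y)=\sum_{k:\,y_k=1}\omega(k-1,h_k-1). \tag{5}$$

For $0\le R<2^n$ we define $|R\rangle_L=|y\rangle_Y$, where $r(y)=R$. The logical qubits are the binary digits of the rank.

*Available operations –* Let $J_k=\sum_{i<k}\mathrm{SWAP}_{ik}$. Call a unitary on the control and the span of $\Omega$ *efficient* if it is exactly a product of polynomially many control gates, controlled SWAPs, and operators

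$$e^{iQ\otimes J_k},\qquad Q\text{ traceless Hermitian},\ \|Q\|\le\pi . \tag{6}$$

For $S\subseteq\Omega$ with projector $\Pi_S$, write $\Lambda_S(u)=u\otimes\Pi_S+1\otimes(1-\Pi_S)$. Call $S$ *testable* if $\Lambda_S(u)$ is efficient for all $u\in SU(2)$.

Call $S$ *shallow* if membership is decided by a Boolean formula of fan-in two and depth $O(\log N)$ in the letters. Such formulas exist for comparisons, for the digits of a sum of $N$ integers of $N$ bits, and for any function of $O(\log N)$ bits [17]. By Eq. (5), they exist for every digit of the rank.

A *$k$-pair* consists of two words of $\Omega$ that differ by exchanging letters $k$ and $k+1$. Given a shallow set $S$ that is a union of $k$-pairs, the *move* with support $S$ exchanges the two words of each of these pairs and fixes all other words. A *routine* is a product of polynomially many moves.

The Supplementary Information proves three statements.

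**(I)** Shallow sets are testable, and so is the intersection of two testable sets.

**(II)** For a move $\tau$ with support $S$, both $1\otimes\tau$ and
$$\hat\tau=|0\rangle\langle0|\otimes\tau+|1\rangle\langle1|\otimes i^{\Pi_S}$$
are efficient. By conjugation, routines therefore map testable sets to testable sets.

**(III)** Let $A$ be the set of words whose rank is below $2^n$ and has digit $j$ equal to 0. For $y\in A$, let $f(y)$ be the word of rank $r(y)+2^j$. Then $A$ splits into polynomially many testable classes, and on each class $f$ agrees with a routine.

*Initialization –* The word of rank zero is $0101\cdots01\,0\cdots0$. Its state is a product of singlets and $h_*$ wires in $|0\rangle$. A SWAP test turns the classical pair $|01\rangle$ into a singlet with probability $1/2$. After a failure, a classical measurement returns $|01\rangle$ or $|10\rangle$, and we repeat. In total $O(N\log(N/\delta))$ tests suffice for failure probability $\delta$.

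*Single-qubit gates –* Up to a global phase, we must apply some $u\in SU(2)$ to each pair $|y\rangle_Y,|f(y)\rangle_Y$ with $y\in A$. We treat the classes of (III) one at a time.

Let $C$ be a class, with routine $V=\tau_m\cdots\tau_1$ and supports $S_1,\dots,S_m$. The set $B=V(C)=f(C)$ is testable and disjoint from $A$. The control starts in $|0\rangle$.

**(a)** Apply $\Lambda_{B\cap S_l}(-iZ)$ for each $l$, then $\Lambda_B(-iY)$, then $\hat\tau_m\cdots\hat\tau_1$. The phases $-i$ cancel those produced by the $\hat\tau_l$. For $y\in C$ the result is

$$|0\rangle|y\rangle_Y\to|0\rangle|f(y)\rangle_Y,\qquad |0\rangle|f(y)\rangle_Y\to|1\rangle|f(y)\rangle_Y .$$

Every word outside $C\cup B$ is sent by $V$ to a word outside $B$.

**(b)** Apply $\Lambda_B(u)$.

**(c)** Undo step (a).

This applies $u$ to the pairs of the class, fixes every other word, and returns the control to $|0\rangle$. The product over all classes is the logical gate.

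*CNOT gate and measurements –* Let $S$ be the shallow set on which digits $i$ and $j$ of the rank are both 1. Then $\Lambda_S(-1)$ is the logical CZ, and two logical Hadamard gates turn it into a CNOT. To read digit $j$, apply $\Lambda_S(-iY)$ for the set $S$ on which that digit is 1, and measure the control.

*Computational cost –* All identities so far are exact, and only the operators (6) need approximation. Equation (4), conjugated by control gates, gives $e^{iQ\otimes\mathrm{SWAP}}$ for every traceless Hermitian $Q$. The Lie–Trotter formula with $s$ steps then gives (6) with error $O(N^2/s)$ in operator norm.

A logical gate contains polynomially many such factors, so $s=\mathrm{poly}(N)/\epsilon$ suffices. This proves Result 2. The formulas, tables and angles involved can be computed classically in polynomial time.

*Consequence for the exchange interaction –* Encode the control in the spin-0 subspace of four additional spins. A controlled SWAP then acts on two-dimensional subspaces of the spin-0 and spin-1 sectors of six spins, whose multiplicities are 5 and 9. It extends to a special unitary on each sector. By the theorem of [8] quoted above, it is a bounded sequence of exchange pulses, as is every control gate up to a phase.

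Exchange pulses, with singlet preparation and measurement, therefore give efficient universal computation on $n+\log n+O(1)$ spins. This is at most four spins above the dimension bound.

## Conclusion and outlook

One control qubit and two fixed classical operations suffice for efficient quantum computation with deterministic gates. For both the parity computer and the SWAP computer, the only limit on the number of logical qubits is the bound (3). It is attained with polynomial overhead, and in the first case with overhead of optimal order.

These are statements about resources, and we have not optimized constants. Our two operations are constant-depth circuits with long-range connections, whereas each operation of [2] is local. The polynomial in Result 2 has high degree. We do not know whether that result can be made exact, or whether its cost can be made polylogarithmic. It is also open which other sets $\mathcal G$ attain the bound (3) efficiently.

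## Supplementary Information

We use two standard properties of the Young–Yamanouchi basis [18]. Let $h=h_{k-1}$.

First, $|y\rangle_Y$ is an eigenvector of $J_k$. The eigenvalue is $(k-1+h)/2$ if $y_k=0$, and $(k-3-h)/2$ if $y_k=1$. It is an integer between $-1$ and $N-1$.

Second, the span of each $k$-pair is invariant under $\mathrm{SWAP}_{k,k+1}$. In the order $(01,10)$, this gate acts there as

$$s=\frac{-Z+\sqrt{h(h+2)}\,X}{h+1},\qquad h\ge1. \tag{7}$$

### Testing a word: proof of (I)

We use Barrington's commutator method, in its single-qubit form [11]. Every $u\in SU(2)$ is a commutator $[v,w]=vwv^{-1}w^{-1}$. Indeed, in a basis where $u=e^{i\theta Z}$, take $v=e^{i\theta Z/2}$ and $w=iX$.

*Single letters –* Fix an eigenvalue $\xi_0$ of $J_k$. Take a balanced binary tree with one leaf for each integer $\xi\ne\xi_0$ in $[-1,N-1]$. Label the root by $u$, and label the children of each node by two elements whose commutator is the label of that node. If the leaf $\xi$ has label $e^{iQ}$, with $Q$ as in (6), replace it by

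$$\exp\!\Big(iQ\otimes\frac{J_k-\xi}{\xi_0-\xi}\Big).$$

The nested commutator has $O(N^2)$ factors. On the eigenspace of $\xi_0$ it equals $u$. On any other eigenspace one leaf is the identity, and so the whole commutator is the identity. Since $y_k=0$ exactly when the eigenvalue is at least $(k-1)/2$, a product of these operators tests the letter $y_k$.

*Formulas –* We have

$$\Lambda_{S\cap S'}([v,w])=[\Lambda_S(v),\Lambda_{S'}(w)],\qquad \Lambda_{\Omega\setminus S}(u)=(u\otimes1)\Lambda_S(u^{-1}).$$

Each level of a formula multiplies the number of factors by at most a constant. Logarithmic depth therefore gives polynomial length. ∎

### Implementing a move: proof of (II)

Split the support according to $h=h_{k-1}$, and treat each of these shallow parts separately. On one part, the control and the choice of word within a pair form two qubits. Call a two-qubit operator $P$ *available* if $e^{i\theta P}$ on this part, extended by the identity elsewhere, is efficient for all $\theta$.

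By (I), $\sigma\otimes1$ is available for every Pauli matrix $\sigma$. The operators $\Lambda(\mathrm{SWAP}_{k,k+1})$ and $\Lambda_{\{y_k=1\}}(iZ)$ preserve the part. They conjugate $X\otimes1$ to $X\otimes s$ and $X\otimes Z$, respectively. After Hadamard gates on the control, $Z\otimes s$ and $Z\otimes Z$ are available.

The operators $Z\otimes X$, $1\otimes Y$, $Z\otimes Z$ multiply like Pauli matrices, so we regard them as axes $x,y,z$. We can rotate about $z$, and about the axis $Z\otimes s$ given by Eq. (7). A half-turn about the latter sends $z$ to a vector with $z$-component $2/(h+1)^2-1<0$. Some smaller angle therefore sends it into the $xy$-plane, and a rotation about $z$ then takes it to $x$ or to $y$. Hence $Z\otimes X$ and $1\otimes Y$ are available.

Since $sYs=-Y$, the controlled SWAP conjugates $1\otimes Y$ to $Z\otimes Y$. Conjugating this by $e^{i\pi Z\otimes Z/4}$ gives $1\otimes X$.

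We now have the commuting operators $Z\otimes1$, $1\otimes X$ and $Z\otimes X$. Their exponentials give every gate of determinant one that is diagonal in their common eigenbasis. The gates $1\otimes\tau$ and $\hat\tau$ are of this form, with eigenvalues $(1,-1,1,-1)$ and $(1,-1,i,i)$. ∎

### Running reversible circuits on ballot words

Moves preserve the height and the ballot condition, whereas a general reversible circuit preserves neither. We show that $O(\log N)$ letters are enough to remove both restrictions. Circuits here consist of NOT, CNOT and Toffoli gates.

**Lemma.** There are a multiple of four $\ell=O(\log N)$ and an injection $E:\{0,1\}^M\to\Omega$, where $M=N-\ell$, with the following properties.

1. If $x\in\Omega(M,h_*)$, then $E(x)=(0011)^{\ell/4}\,x$.
2. Each bit of $x$ is given by a formula of depth $O(\log N)$ in $E(x)$.
3. For each circuit $F$ of polynomial size on $M$ bits, some routine maps $E(x)$ to $E(F(x))$ for all $x$.

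*Work bits –* We use words made of $\ell/4$ cells followed by a *data word* in $\Omega(M,h_*)$. Each cell is $0011$ or $0101$, and represents a work bit 0 or 1. Flipping a work bit, conditioned on other work bits or data letters, is a move.

We need the theorem that logarithmic space can be made reversible [12], in the following form.

**(R)** A function with $O(\log N)$ output bits that is computable in space $O(\log N)$ can be XORed onto a register by a circuit of polynomial size. The circuit uses its input only as controls, and returns its $O(\log N)$ scratch bits to zero.

To recall the argument for one output bit, give the machine a clock, so that its configuration graph is a forest. On pairs of configurations, iterate this reversible step: exchange the two if they are adjacent, then increment the second cyclically. The first entry tours the tree containing the initial configuration. Count its visits to accepting configurations, copy out whether the count is nonzero, and undo the tour.

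*Rearranging the data –* Two rearrangements of the data word can be performed by routines, conditioned on work bits, whenever the initial and final words are both ballot words.

The first is a rotation $PQ\to QP$. Here $P$ and $Q$ are ballot words, since each is a prefix of one. Slide one through the other by adjacent exchanges. Every intermediate word interleaves $P$ and $Q$, and so is a ballot word.

The second is an exchange $P0Q1R\leftrightarrow P1Q0R$. Carry the first letter to the right, and then the other letter to the left. The intermediate words are $PQ_10Q_21R$ and $PQ_11Q_20R$, with $Q=Q_1Q_2$. Each of their prefixes is at least as high as some prefix of $P1Q0R$, so they are ballot words.

*The encoding –* Every word of nonnegative height has a rotation that is a ballot word, obtained by starting just after a lowest prefix. This is the cycle lemma [13].

To fix the height, we extend Knuth's method of complementing a prefix [14]. Consider the $O(M^2)$ masks

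$$\mu_i=\langle v,i\rangle\oplus[i\le k]\oplus e,\qquad i=1,\dots,M .$$

Here $0\le k\le M$, $e$ is a bit, and $\langle v,i\rangle$ is the inner product modulo 2 of a string $v$ with the binary expansion of $i$. We claim that for every $x$, some $x\oplus\mu$ has height $h_*$.

The average over $v$ of $\big(\sum_{i=2}^M(-1)^{x_i+\langle v,i\rangle}\big)^2$ is $M-1$, because the cross terms vanish. So for suitable $v$, $e$ and $k\in\{0,1\}$, the height of $x\oplus\mu$ is at least $1+\sqrt{M-1}$. For large $N$ this is at least $\sqrt N\ge h_*$.

With $v$ fixed, the masks form a cycle of single-letter changes that contains the complement of each of its members. Along it the height passes from at least $h_*$ to at most $-h_*$, in steps of 2. Since $M\equiv h_*\pmod 2$, it takes the value $h_*$.

There are thus a mask $\mu$ and a rotation $\rho$ with $\rho(x\oplus\mu)\in\Omega(M,h_*)$. Take the first such pair, in a numbering that gives the trivial pair the label zero. The word $E(x)$ holds this label in its work bits, has all other work bits zero, and has data word $\rho(x\oplus\mu)$. Property 1 is immediate. Property 2 follows by taking an OR over the polynomially many labels.

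*Changing the mask –* It suffices to prove property 3 for one gate $x\mapsto x'$. Let $z=x\oplus\mu$ and $z'=x'\oplus\mu'$ be the masked words used in $E(x)$ and $E(x')$. Let $\Delta$ be the set of positions where they differ. It is determined by $\mu$, $\mu'$ and the bit that says whether $x'=x$.

Both words have height $h_*$, so the restriction of $z$ to $\Delta$ has height zero. We must complement this restriction gradually, keeping the height fixed and using only $O(\log N)$ bits to record our progress. For this we use the mountain-climbing argument [15].

If $\Delta$ is empty, there is nothing to complement. Otherwise read the restriction cyclically, from a starting point that makes it a ballot word. Let its prefix heights be $g_0,\dots,g_m$. Form a graph whose vertices are the pairs $0\le\alpha\le\beta\le m$ with $g_\alpha=g_\beta$. Two vertices are adjacent when both coordinates differ by exactly one.

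A vertex with $\alpha<\beta$ has degree $n^+_\alpha n^+_\beta+n^-_\alpha n^-_\beta$, where $n^\pm$ counts the higher and lower neighbors of a point on the path. There are three cases.

- If both points are interior, then $n^++n^-=2$ at each, and the degree is even.
- If exactly one is an endpoint, both have height zero, and the degree is 2.
- The vertex $(0,m)$ has degree 1.

Pair the edges at each even vertex by a fixed rule, and follow the resulting trail from $(0,m)$. It repeats no edge, so it reaches a vertex with $\alpha=\beta$ within $O(M^2)$ steps. Following it takes logarithmic space.

To each vertex of the trail, associate the word obtained from $z$ by complementing the letters of $\Delta$ outside the interval $(\alpha,\beta]$. These words lead from $z$ to $z'$, and all have height $h_*$. Consecutive words differ in exactly two positions, and hence by an exchange.

Two consecutive words have a common rotation that makes both ballot words. Indeed, their letterwise OR has height $h_*-2\ge0$, and a rotation that works for it works for both.

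*Performing the gate –* We have obtained a chain of polynomially many data words from that of $E(x)$ to that of $E(x')$, with neighbors related by a rotation or an exchange. Pad it with trivial steps to a length independent of $x$.

Give each intermediate word a label recording $\mu$, $\mu'$, whether $x'=x$, the complemented cyclic interval of $\Delta$, and the current rotation. The two ends keep their labels from $E$. Labels have $O(\log N)$ bits. At each step, $x$ is computable in logarithmic space from the label and the data word. Conversely, every label and the name of every rearrangement are computable from $x$ in logarithmic space. One step of the chain is performed as follows.

**(a)** By (R), write the next label and the name of the required rearrangement into fresh work bits.

**(b)** For each of the polynomially many names, perform that rearrangement conditioned on the stored name.

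**(c)** By (R), erase the name and the old label, computing them from the new label and data word. Move the new label into the place of the old one.

The number of work bits is at most an absolute constant times $\log N$, whatever the gate and whatever $M\le N$. This fixes $\ell$ and proves the lemma. ∎

### Adding to the rank: proof of (III)

A general word of $\Omega$ contains no work bits. We obtain them by restricting to a class on which $O(\log N)$ letters are known.

*The classes –* Every $y\in\Omega$ contains $\ell$ consecutive letters of total height zero. To see this, slide an interval of length $\ell$ along $y$. Its height is even, starts nonnegative, and changes by at most 2 per step. If it never vanished, it would always be at least 2. This would give $h_*\ge2\lfloor N/\ell\rfloor-\ell>\sqrt N$, a contradiction. Call the position and content of the first such interval the *window* of $y$.

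Let $\kappa=O(\log N)$ be the number of clean bits needed by the circuits below, and set $L=\ell+\kappa$. The bound on $\kappa$ will not depend on $L$. Classify the words $y\in A$ by the windows of $y$ and $f(y)$, and by the last $L$ letters of both. There are at most $(N2^{\ell+L})^2$ classes, which is polynomial in $N$.

*The routine –* Fix a class $C$, and write $y=PwR$, where $w$ is the window.

**(a)** Sort $w$ into $0^{\ell/2}1^{\ell/2}$, by exchanges that only raise prefix heights. Slide this block through $P$ to the front. Then reverse the sorting of $(0011)^{\ell/4}$. All intermediate words are ballot words, and the sequence of exchanges depends only on the window. Since $PR\in\Omega(M,h_*)$, the result is $E(PR)$.

**(b)** By the lemma, we may now run any circuit of polynomial size on the $M$ bits of $PR$. The window and the last $L$ letters of $y$ are known constants. A permutation of the bits and some NOT gates therefore produce the first $N-L$ letters of $y$, followed by $\kappa$ zeros.

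We replace this prefix by its rank, using enumerative coding in place [16]. Suppose that the first $k-1$ bits hold the rank of $y_1\dots y_{k-1}$ in $\Omega(k-1,h_{k-1})$, and that a counter holds $h_{k-1}$. Move $y_k$ into a clean flag, which frees bit $k$ as a new leading digit, and update the counter to $h_k$. If the flag is 1, add $\omega(k-1,h_k-1)$ to the first $k$ bits. The result is at least $\omega(k-1,h_k-1)$ exactly when the flag is 1, so a comparison clears the flag.

These operations need only $O(\log N)$ clean bits. Treat each value of the counter separately, so that the number being added or compared is a constant. Comparisons and carries are computable in logarithmic space, so (R) applies. Addition is done in place by updating the digits from the most significant one downward. After the last step the counter holds a height determined by the known suffix, and we clear it.

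By Eq. (5), $r(y)$ is the rank of the prefix plus a number determined by the suffix. The same holds for $f(y)$. The two prefix ranks therefore differ by a constant on $C$. Add this constant and run the coding backward, starting from the height determined by the suffix of $f(y)$. This gives the first $N-L$ letters of $f(y)$. Another permutation and NOT gates give $f(y)$ with its window deleted, which lies in $\Omega(M,h_*)$.

**(c)** Apply the inverse of step (a) for the window of $f(y)$. The result is $f(y)$.

*Testing the class –* Let $C'\supseteq C$ be defined by dropping the condition on the window of $f(y)$. This set is shallow. Indeed, the words with a given suffix form an interval of ranks, so the condition on the suffix of $f(y)$ compares $r(y)+2^j$ with two constants. The remaining conditions concern digits of $r(y)$, letters of $y$, and heights of intervals of $y$.

The construction above works on all of $C'$ up to the point where the prefix of $f(y)$ is obtained. Stop there, and use (R) to write into a clean bit whether $f(y)$ has the prescribed window. Call this routine $V'$. By property 2 of the lemma, there is a shallow set $S$ that contains an encoded word exactly when that bit is 1. Then

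$$C=C'\cap V'^{-1}(S),$$

which is testable by (I) and (II). ∎
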